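# Optimal stability guarantees for data-driven control of switched linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much stability is certified by a Lyapunov inequality that has been checked on finitely many transitions of an unknown switched linear system. When the samples cover the sphere with a given radius, we find the best possible bound on the closed-loop joint spectral radius. It holds for quadratic and sum of squares (SOS) Lyapunov functions, for every dimension, degree, radius and condition number. This gives the optimal form of the guarantees of Wang, Berger and Jungers, and halves the exponent of the sample size in the SOS case. For random samples and quadratic functions, we derive a stronger certificate that uses the whole spectrum of the Lyapunov matrix and is asymptotically optimal. Its sample complexity is determined up to universal constants throughout the range in which the certificate can be accurate.

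## I. Introduction

The stability of a switched linear system under arbitrary switching is governed by the joint spectral radius (JSR) of its modes [2]. When no model is available, one can impose a Lyapunov inequality with rate $\gamma$ on observed transitions only. The rate must then be multiplied by an *inflation factor* to bound the JSR. This paper is concerned with the smallest valid factor.

For autonomous systems, Kenanian et al. [3] obtained such a factor by combining scenario optimization with a geometric estimate. Their approach was refined in [4] and extended to SOS functions in [5]. The same geometric estimate underlies recent work on adaptive sampling [6] and noisy data [7]. For feedback design the sampled problem is nonconvex, so one needs a guarantee for all its feasible solutions. Wang, Berger and Jungers [1, Thm. 1] proved one, assuming that the samples of each mode cover the sphere with angular radius $\theta$. Their factor deteriorates quickly with the condition number $\kappa$ of the Lyapunov function. Their SOS version [1, Thm. 2] has an error of first order in $\theta$ and involves the norms of the unknown matrices.

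In this paper, we show that the optimal factor for Lyapunov functions of degree $2d$ is

$$
\Lambda_d(\kappa,\theta):=\frac{\big(1+(\kappa-1)\sin^2\min\{d\theta,\pi/2\}\big)^{1/(2d)}}{\cos\theta}. \tag{1}
$$

In particular, $\Lambda_1=\sqrt{1+\kappa\tan^2\theta}$ (Theorems 1 and 4). For random samples, we replace the geometric estimate of [3] by an exact one and find the exact asymptotics of the best factor (Proposition 1 and Theorem 2). We also prove matching bounds on the sample size (Theorem 3).

Several tools are borrowed. Logarithmic thresholds for random coverings are classical [9], [10]. The selection of a few representative modes follows the coreset idea of [11]. Our interpolation inequality is in the tradition of M. Riesz [13], and related inequalities are used for polynomial meshes in [14].

Section II states the problem. Sections III and IV treat quadratic and SOS functions. Section V asks whether a certificate that uses all the data can do better, and Section VI compares the bounds numerically.

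**Notation.** Throughout, $n\ge2$, $\mathbb S$ is the unit sphere of $\mathbb R^n$, and $\mu$ is the uniform probability measure on $\mathbb S$. The eigenvalues of $P\succ0$ are $\lambda_1\le\dots\le\lambda_n$, and $\kappa(P)=\lambda_n/\lambda_1$. We write $\|x\|_P^2=x^\top Px$ and use $\|\cdot\|_P$ also for the induced matrix norm. The cap $\mathrm{Cap}(x,\theta)=\{v\in\mathbb S:|x^\top v|\ge\cos\theta\}$ has measure $\delta(\theta)$, which is proportional to $\int_0^\theta\sin^{n-2}s\,ds$. Hence $\delta(a\theta)\ge a^{n-1}\delta(\theta)$ for $0<a\le1$. Given $\epsilon\in(0,1)$, we always set $\theta=\delta^{-1}(\epsilon)$ and $L=\log(1/\epsilon)$.

## II. Preliminaries and problem statement

Consider the system

$$
x(t+1)=A_{\sigma(t)}x(t)+Bu(t),\qquad \sigma(t)\in\mathcal M=\{1,\dots,M\},
$$

where $B$ is known and $\mathcal A=\{A_1,\dots,A_M\}$ is not. A feedback $u=Kx$ gives the set $\mathcal A_K=\{A_\sigma+BK\}$. Its JSR $\rho(\mathcal A_K)$ is at least the spectral radius of each element, and at most $\max_{A\in\mathcal A_K}\|A\|$ for every induced norm [2].

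A sample $\omega_N=\{(x_i,\sigma_i)\}_{i=1}^N\subset\mathbb S\times\mathcal M$ yields the data $(x_i,A_{\sigma_i}x_i)$, with the modes unobserved. A *random* sample is i.i.d. and uniform on $\mathbb S\times\mathcal M$. Let $\omega^\sigma=\{x:(x,\sigma)\in\omega_N\}$. A triple $(\gamma,P,K)$ with $P\succ0$ is *feasible* if

$$
\|(A_\sigma+BK)x\|_P\le\gamma\|x\|_P\qquad\forall (x,\sigma)\in\omega_N .
$$

Increasing $\gamma$ preserves feasibility, so we assume $\gamma>0$; the case $\gamma=0$ follows by a limit.

*Definition 1:* A finite set $X\subset\mathbb S$ is an *$\epsilon$-covering* if it meets $\mathrm{Cap}(x,\theta)$ for every $x\in\mathbb S$. The sample $\omega_N$ is an $\epsilon$-covering if every $\omega^\sigma$ is one.

For an $\epsilon$-covering, [1, Thm. 1] states that every feasible triple satisfies

$$
\rho(\mathcal A_K)\le\frac{\gamma}{\max\{\varphi_P,\psi_P\}}, \tag{2}
$$

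$$
\varphi_P=1-\kappa(P)(1-\cos\theta),\qquad
\psi_P=\cos\delta_v^{-1}\Big(1-\sqrt{\det P/\lambda_n^n}\,\cos^n\theta\Big).
$$

Here $\delta_v(\alpha)$ is the fraction of the unit ball on which $|x_1|\ge\cos\alpha$.

The other known estimate concerns the *violation sets*

$$
\mathcal V(A)=\{x\in\mathbb S:\|Ax\|_P>\gamma\|x\|_P\}.
$$

If $\mu(\mathcal V(A))\le\epsilon$ for all $A\in\mathcal A_K$, then [3, Thm. 15], in the form given in [7], yields

$$
\rho(\mathcal A_K)\le\gamma\big/\cos\delta^{-1}\Big(\epsilon\sqrt{\det P/\lambda_1^n}\Big), \tag{3}
$$

provided the argument of $\delta^{-1}$ is less than one. Our aim is to replace (2) and (3) by optimal bounds.

## III. Quadratic stabilization

We first describe the smallest possible violation set. We then deduce the optimal guarantee for coverings, the guarantee for random samples, and its sample complexity.

### A. Geometry of the violation set

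For $q=(q_2,\dots,q_n)\ge0$, a *cone of shape $q$* is an orthogonal image of $\{x\in\mathbb S:x_1^2>\sum_{i\ge2}q_ix_i^2\}$. Its measure $h(q)$ is the probability that a standard Gaussian vector $g$ satisfies the same inequality. Craig's formula [8] states that $\Pr(g_1^2>z)=\frac2\pi\int_0^{\pi/2}e^{-z/(2\sin^2\phi)}d\phi$ for $z\ge0$. Averaging over $g_2,\dots,g_n$ gives

$$
h(q)=\frac2\pi\int_0^{\pi/2}\prod_{i=2}^n\Big(1+\frac{q_i}{\sin^2\phi}\Big)^{-1/2}d\phi. \tag{4}
$$

*Lemma 1:* For $a\ge1$ and $b\ge0$:

- (a) $\frac12\prod_i(1+2q_i)^{-1/2}\le h(q)\le\prod_i(1+q_i)^{-1/2}$;
- (b) $h(aq)\ge a^{-(n-1)/2}h(q)$;
- (c) $h(q+b\mathbf 1)\ge(1-0.8\sqrt{bn})\,h(q)$.

*Proof:* Parts (a) and (b) follow from (4), restricting to $\phi\ge\pi/4$ for the lower bound in (a). The integrand of $h(q+b\mathbf 1)$ is at least the product of those of $h(q)$ and $h(b\mathbf 1)$. Both are nondecreasing in $\phi$, so Chebyshev's integral inequality gives $h(q+b\mathbf 1)\ge h(q)h(b\mathbf 1)$. The density of $|g_1|$ is at most $0.8$, so $1-h(b\mathbf 1)\le0.8\sqrt b\,\mathbb E\|g\|\le0.8\sqrt{bn}$. ∎

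For $t>1$, define

$$
q^P_i(t)=\frac{\lambda_i}{(t^2-1)\lambda_1},\qquad \Phi_P(t)=h(q^P(t)),\qquad \Gamma_P=\Phi_P^{-1}.
$$

The inverse exists because $\Phi_P$ increases continuously and strictly from $0$ to $1$. Since $h(\cot^2\theta\,\mathbf 1)=\epsilon$,

$$
1/\cos\theta\le\Gamma_P(\epsilon)\le\sqrt{1+\kappa(P)\tan^2\theta}. \tag{5}
$$

Lemma 1(a) also gives

$$
\Phi_P(t)\le(1-t^{-2})^{(n-1)/2}. \tag{6}
$$

*Lemma 2:* If $\|A\|_P\ge t\gamma$ with $t>1$, then $\mathcal V(A)$ contains a cone whose shape satisfies $q\le q^P(t)$ and $\max_iq_i\le\kappa(P)\min_iq_i$. In particular, this cone has measure at least $\Phi_P(t)$.

*Proof:* Choose $y,z$ with $\|y\|_P=\|z\|_P=1$ and $z^\top PAy=\|A\|_P$. Put $v=A^\top Pz/\gamma$ and $Q=P-vv^\top$. As $|v^\top x|\le\|Ax\|_P/\gamma$, the set $\{x\in\mathbb S:x^\top Qx<0\}$ lies in $\mathcal V(A)$.

By interlacing, $\lambda_1\le\lambda_i(Q)\le\lambda_i$ for $i\ge2$. Moreover, $y^\top Qy\le1-t^2$ and $\|y\|^2\le1/\lambda_1$, so $\lambda_1(Q)\le-(t^2-1)\lambda_1$. The set above is therefore a cone of shape $q_i=\lambda_i(Q)/|\lambda_1(Q)|$, which has the stated properties. ∎

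Let $u$ be a unit eigenvector of $P$ for $\lambda_1$. Then $uu^\top$ is a $P$-orthogonal projection. For $\gamma=1/t$, its violation set is exactly a cone of shape $q^P(t)$, which we denote by $C(P,u,t)$. Our lower bounds use two test systems.

- **(S1)** $B$ is arbitrary, $K=0$, and $A_\sigma=c_\sigma uu^\top$, with $c_1=1$ and distinct $c_2,\dots,c_M\in(0,1/t]$.
- **(S2)** $B=I$, $K=uu^\top$, $A_1=0$, and $A_\sigma=-c_\sigma I$ with distinct $c_2,\dots,c_M\in[1/3,2/3]$. Here we require $t\le3/2$. The open-loop system does not depend on $P$, $u$ or $t$.

In both cases the first closed-loop mode is $uu^\top$, and the others have $P$-norm at most $1/t$. Hence

$$
\omega^1\cap C(P,u,t)=\emptyset\ \Longrightarrow\ (1/t,P,K)\text{ is feasible and }\rho(\mathcal A_K)=1. \tag{7}
$$

We first obtain the exact form of (3).

*Proposition 1:* If $\mu(\mathcal V(A))\le\epsilon$ for all $A\in\mathcal A_K$, then

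$$
\rho(\mathcal A_K)\le\gamma\,\Gamma_P(\epsilon). \tag{8}
$$

For every $P$ and $\epsilon$, some system attains equality.

*Proof:* If $\|A\|_P>\gamma\Gamma_P(\epsilon)$, Lemma 2 gives $\mu(\mathcal V(A))>\epsilon$. For equality, take (S1) with $t=1/\gamma=\Gamma_P(\epsilon)$. ∎

### B. Stability guarantee under covering

The worst coverings come from the following construction. For a $\pi$-periodic set $\Theta\subset\mathbb R$, let

$$
Z(\Theta)=\{x\in\mathbb S:(x_1,x_n)=\varrho(\cos s,\sin s)\text{ for some }\varrho\ge0,\ s\in\Theta\}.
$$

*Lemma 3:* If every real number is within $\theta'<\theta$ of $\Theta$, then $Z(\Theta)$ contains an $\epsilon$-covering.

*Proof:* A rotation by at most $\theta'$ in the $(x_1,x_n)$-plane moves any point of $\mathbb S$ into $Z(\Theta)$. Take a finite $(\theta-\theta')$-net of $Z(\Theta)$. ∎

***Theorem 1:*** If $\omega_N$ is an $\epsilon$-covering, every feasible triple satisfies

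$$
\rho(\mathcal A_K)\le\max_{A\in\mathcal A_K}\|A\|_P\le\gamma\sqrt{1+\kappa(P)\tan^2\theta}. \tag{9}
$$

For every fixed $n$, $M$, $B$, $\epsilon$ and $P$, no smaller factor gives a valid bound on $\rho(\mathcal A_K)$.

*Proof:* Suppose that $\|A_\sigma+BK\|_P=t\gamma$ with $t^2>1+\kappa(P)\tan^2\theta$. The cone of Lemma 2 then has all $q_i<\cot^2\theta$. It contains a cap of angle $\theta$, and hence a point of $\omega^\sigma$. This contradicts feasibility.

For optimality, take coordinates in which $P=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Let $0<\theta'<\theta$, $\Theta=[\theta',\pi-\theta']+\pi\mathbb Z$ and $t^2=1+\kappa(P)\tan^2\theta'$. On $Z(\Theta)$ we have $x_n^2\ge x_1^2\tan^2\theta'$, so $Z(\Theta)$ misses $C(P,e_1,t)$. Sample every mode of (S1) on the covering of Lemma 3. By (7), $\rho(\mathcal A_K)=t\gamma$ for a feasible triple. Now let $\theta'\to\theta$. ∎

*Remark 1:* By optimality, (9) is never worse than (2). For fixed $P$, the two agree up to $O(\theta^4)$ as $\theta\to0$. The difference can be large once $\kappa(P)\theta^2$ is of order one; see Section VI.

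*Remark 2:* Any $G\succeq0$ can be written as $A^\top ZA$ for a given $Z\succ0$. By (9), if $x^\top Gx\le\xi^2x^\top Zx$ on an $\epsilon$-covering, then $G\preceq\xi^2(1+\kappa(Z)\tan^2\theta)Z$. Taking $G=(A_\sigma+BK)^\top P(A_\sigma+BK)$ sharpens the LQR guarantee [1, Thm. 4] in the same way.

### C. Probabilistic stability guarantees

For random samples, we bypass coverings and ask directly that the sample meet every large cone. By (5), the resulting factor is at most the one in (9).

*Lemma 4:* Fix a mode $\sigma$.

- (a) The probability that $\omega^\sigma$ misses some cone of measure at least $\epsilon$ is at most $(6n)^{n(n+1)}\epsilon^{-n}(1-\frac{\epsilon}{2M})^N$.
- (b) Let $\zeta\in(0,1/2]$ and $\bar\kappa\ge1$. For cones that also satisfy $\max q_i\le\bar\kappa\min q_i$, it is at most $C\epsilon^{-1}(1+L)^n(1-\frac{(1-\zeta)\epsilon}{M})^N$, where $C=C(n,\bar\kappa,\zeta)$.

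*Proof:* We show that one missed cone forces many missed cones, and then apply Markov's inequality. For (a), set $\zeta=1/2$. Let $b=\zeta^2/n$, $\eta=b/(2+b)$ and $D=n(n+1)/2$.

*Step 1.* A cone of shape $q$ equals $C_S=\{x\in\mathbb S:x^\top Sx<2\}$ for a symmetric $S$ with eigenvalues $1,2+q_2,\dots,2+q_n$. If $h(q)\ge\epsilon$, Lemma 1(a) gives $\det S\le2^{n-1}\epsilon^{-2}$.

Suppose that $S\preceq S'\preceq(1+\eta)S$. Then $C_{(1+\eta)S}\subset C_{S'}\subset C_S$, and the smallest of these cones has shape $(1+b)q+b\mathbf 1$. By Lemma 1(b),(c),

$$
\mu(C_{S'})\ge(1-0.8\zeta)e^{-\zeta^2/2}\epsilon\ge(1-\zeta)\epsilon .
$$

Let $\mathcal R$ be the set of all $S'$ obtained from the cones under consideration. Its elements satisfy $S'\succeq I$ and $\det S'\le T:=2^n\epsilon^{-2}$.

*Step 2.* The measure $d\nu=(\det S)^{-(n+1)/2}dS$ on positive definite matrices is invariant under congruence. Thus all order intervals $[S,(1+\eta)S]$ have the same mass $\nu_0$. If $C_S$ is missed, so is $C_{S'}$ for every $S'$ in this interval. By Fubini's theorem and Markov's inequality, the probability in question is at most

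$$
\frac{\nu(\mathcal R)}{\nu_0}\Big(1-\frac{(1-\zeta)\epsilon}{M}\Big)^N .
$$

*Step 3.* By Weyl's integration formula, the ordered eigenvalues $s_1\le\dots\le s_n$ have $\nu$-density $c_n\prod_{i<j}(s_j-s_i)\prod_js_j^{-(n+1)/2}$. Take $S=I$ and restrict $s_j$ to $1+\frac{\eta}{2n}[2j-2,2j-1]$. This gives

$$
\nu_0\ge c_n\Big(\frac{\eta}{2n(1+\eta)}\Big)^D .
$$

In the other direction, $s_j-s_i\le s_j$ gives

$$
\nu(\mathcal R)\le c_n\int\prod_js_j^{\,j-(n+1)/2}\,\prod_j\frac{ds_j}{s_j}, \tag{10}
$$

where the integral is over the spectra of elements of $\mathcal R$.

For (a), multiply the integrand by $(T/\prod_js_j)^{n/2}\ge1$ and integrate over $[1,\infty)^n$. This yields

$$
\nu(\mathcal R)\le c_nT^{n/2}\prod_j(n-j+\tfrac12)^{-1}\le2c_nT^{n/2}\le c_n2^D\epsilon^{-n}.
$$

Since $\eta=1/(8n+1)$, we obtain $\nu(\mathcal R)/\nu_0\le(4n(8n+2))^D\epsilon^{-n}\le(6n)^{2D}\epsilon^{-n}$.

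For (b), we have $s_n\le2\bar\kappa s_2$ on $\mathcal R$. The factor involving $s_1$ in the first product of (10) is at most one, and the other exponents sum to $(n-1)/2$. That product is therefore at most $Cs_2^{(n-1)/2}\le CT^{1/2}$. Hence $\nu(\mathcal R)\le CT^{1/2}(\log T)^n$. ∎

The converse results rest on a standard second moment estimate.

*Lemma 5:* Let $C_1,\dots,C_J\subset\mathbb S$ have measure $p\le1/2$, with pairwise intersections of measure at most $\chi p$. Then $\omega^1$ misses at least one of them with probability at least

$$
\big(e^{4\chi Np/M}+J^{-1}(1-p/M)^{-N}\big)^{-1}.
$$

*Proof:* Let $Y$ count the missed sets, so that $\mathbb EY=J(1-p/M)^N$. Two given sets are both missed with probability at most

$$
\big((1-p/M)^2+\chi p/M\big)^N\le(1-p/M)^{2N}e^{4\chi Np/M}.
$$

Now use $\Pr(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$. ∎

***Theorem 2:*** Let $\omega_N$ be random.

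- (i) For every system and $\epsilon\in(0,1)$, all feasible triples satisfy (8) with probability at least $1-M(6n)^{n(n+1)}\epsilon^{-n}(1-\frac{\epsilon}{2M})^N$.

Next, fix $n$, $M$ and $a>0$, set $\epsilon=aM\log N/N$, and let $N\to\infty$.

- (ii) If $a>1$, then for each $\bar\kappa$, all feasible triples with $\kappa(P)\le\bar\kappa$ satisfy (8) with probability tending to one, uniformly over systems.
- (iii) If $a<1$, there is a system with the following property. For each $P_0\succ0$, with probability tending to one, (8) fails for a feasible triple in which $P$ has the spectrum of $P_0$.

*Proof:* If a feasible triple violates (8), some $\omega^\sigma$ misses the cone of Lemma 2 with $t=\Gamma_P(\epsilon)$. Part (i) follows from Lemma 4(a). Part (ii) follows from Lemma 4(b), with $\zeta$ chosen so that $(1-\zeta)a>1$.

For (iii), use (S2). Take $a<a'<1$, $p=a'M\log N/N$ and $t=\Gamma_{P_0}(p)$, so that $t\to1$. If $P$ has the spectrum of $P_0$, the cone $C(P,u,t)$ has measure $p$ and lies in $\mathrm{Cap}(u,\alpha)$, where $\tan^2\alpha=t^2-1$. By (5), $\alpha=O(\delta^{-1}(p))$, so $\delta(2\alpha)=O(p)$.

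A maximal family of disjoint caps of angle $\alpha$ has $J\ge1/\delta(2\alpha)$ members. Place one such cone in each. Since $J(1-p/M)^N\to\infty$, Lemma 5 with $\chi=0$ shows that $\omega^1$ misses one of them with probability tending to one. Conclude by (7), since $t>\Gamma_{P_0}(\epsilon)$. ∎

*Remark 3:* Expanding (4) as $t\to1$, parts (ii) and (iii) identify the best factor $F_N(P)$ that is valid, at a fixed confidence level, for all feasible triples with a given spectrum:

$$
F_N(P)^2-1\sim\Big(\sqrt{\frac{\det P}{\lambda_1^n}}\;\frac{M\log N}{b_nN}\Big)^{2/(n-1)},\qquad b_n=\frac2\pi\int_0^{\pi/2}\sin^{n-1}\phi\,d\phi .
$$

For finite $N$, (S1) shows that any factor below $t$ fails with probability at least $(1-\Phi_P(t)/M)^N$. By (6), no certificate of the form $\gamma F(P)$ achieves a bounded factor without exponentially many samples in $n$.

### D. Sample complexity

Let $N^*(n,M,\epsilon,\beta)$ be the least $N$ such that, for every $\mathcal A$ and $B$, all feasible triples satisfy (8) with probability at least $1-\beta$. Below, $c$ and $C$ denote positive universal constants.

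***Theorem 3:*** For $n\ge2$, $M\ge1$, $0<\beta\le1/4$ and $0<\epsilon\le\exp(-n^{2/3})$,

$$
c\,\frac M\epsilon H\le N^*\le C\,\frac M\epsilon H,\qquad H=n^2\log n+n\log\frac1\epsilon+\log\frac1\beta .
$$

The upper bound holds for all $\epsilon\in(0,1)$.

*Proof:* Step 1 proves the upper bound, and Steps 2–4 the lower bound.

*Step 1.* Theorem 2(i) would give an additional term $\log M$, which we remove. We may assume that $\mathcal A$ has at least two distinct elements. Let $\alpha=\epsilon^{2/(n-1)}/(4(n+1))$. On the span of $\mathcal A-\mathcal A$, consider the norm whose unit ball is $\mathrm{conv}(\mathcal A-\mathcal A)$. By comparison of volumes, $\mathcal A$ has an $\alpha$-net $\mathcal A'\subset\mathcal A$ with at most $(3/\alpha)^{n^2}$ elements.

For any $P$ and $K$, let $g=\max_{A\in\mathcal A}\|A+BK\|_P$. Every element of $\mathrm{conv}(\mathcal A-\mathcal A)$ has $P$-norm at most $2g$. Therefore

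$$
\max_{A\in\mathcal A'}\|A+BK\|_P\ge(1-2\alpha)g .
$$

Let $t=\Gamma_P(\epsilon)$, and define $t'>1$ by $t'^2-1=\frac n{n+1}(t^2-1)$. Lemma 1(b) gives $\Phi_P(t')\ge\epsilon/2$. By (6), $t'^2\le(1-4\alpha)t^2$, so $t'\le(1-2\alpha)t$.

Suppose that the samples of each mode in $\mathcal A'$ meet all cones of measure at least $\epsilon/2$. For every feasible triple, Lemma 2 then gives $(1-2\alpha)g\le t'\gamma$, and so $g\le t\gamma$. By Lemma 4(a), this supposition fails with probability at most

$$
(3/\alpha)^{n^2}(6n)^{n(n+1)}(2/\epsilon)^ne^{-N\epsilon/(4M)} .
$$

The prefactor is at most $\exp(C(n^2\log n+nL))$, which proves the upper bound.

*Step 2.* Write $x=(x_1,y)$. For $R\succeq0$ with spectrum $q$, let $E_R=\{x\in\mathbb S:x_1^2>y^\top Ry\}$. Suppose that $h(q)=2\epsilon$, which is less than $1/2$. Choose $\tau>0$, depending only on $q$, with $h(q+\tau\mathbf 1)>\epsilon$. Put $t^2=1+1/\tau$ and $P=\mathrm{diag}(1,I+R/\tau)$. Then $C(P,e_1,t)=E_{R+\tau I}\subset E_R$ and $t>\Gamma_P(\epsilon)$.

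By (7), one fixed system (S1) thus has a feasible triple violating (8) whenever $\omega^1$ misses some $E_R$ with spectrum $q$.

Set $s=2N^*\epsilon/M$, and recall that $1-z\ge e^{-2z}$ on $[0,1/2]$. A single cone is missed with probability at least $e^{-2s}$, so

$$
s\ge\tfrac12\log(1/\beta). \tag{11}
$$

Since $\beta<1/(1+e)$, Lemma 5 shows that any $J$ such cones with relative overlaps at most $\chi$ give

$$
s\ge\min\{\tfrac12\log J,\ 1/(4\chi)\}. \tag{12}
$$

*Step 3.* Take $R=a\Pi$, where $\Pi$ is an orthogonal projection of rank $r$ in $\mathbb R^{n-1}$ and $a$ is chosen so that $\mu(E_R)=2\epsilon$. By Lemma 1(a),

$$
1+2a\ge(4\epsilon)^{-2/r}. \tag{13}
$$

For two such projections, let $z_1,\dots,z_r$ be the squared sines of the principal angles between their ranges. Then $\sum_jz_j=\frac12\|\Pi-\Pi'\|_F^2$, and for $a'>0$,

$$
\det\big(I+\tfrac{a'}2(\Pi+\Pi')\big)=\prod_j\big(1+a'+\tfrac14a'^2z_j\big).
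$$

We have $E_R\cap E_{R'}\subset E_{(R+R')/2}$. Applying (4) with $a'=a/\sin^2\phi\ge a$ therefore gives

$$
\frac{\mu(E_R\cap E_{R'})}{2\epsilon}\le\prod_j(1+bz_j)^{-1/2},\qquad b=\frac{a^2}{4(1+a)}. \tag{14}
$$

*Step 4.* We first show that $s\ge cn^2\log n$. By (11), we may assume that $n$ is large. Take $r=\lfloor(n-1)/2\rfloor$. Since $L\ge n^{2/3}$, (13) gives $b\ge cn^{-2/3}$.

Szarek's entropy bound for the Grassmannian (see [12]) states that, for $r\le(n-1)/2$ and $0<\xi<1$, there are at least $(c/\xi)^{r(n-1-r)}$ rank-$r$ projections in $\mathbb R^{n-1}$ at pairwise Frobenius distance at least $\xi\sqrt r$. With $\xi=n^{-1/12}$, we get $\log J\ge cn^2\log n$. Since $1+bz\ge(1+b)^z$ on $[0,1]$, (14) gives $\chi\le\exp(-cn^{1/6})$. The claim follows from (12).

We next show that $s\ge cnL$. As $n\le L^{3/2}$, (11) allows us to assume that $L$ is large.

For $n\ge3$, take $r=1$, so that $b\ge c\epsilon^{-2}$. Choose a maximal family of lines in $\mathbb R^{n-1}$ whose pairwise angles have squared sine at least $\epsilon$. The caps of angle $\arcsin\sqrt\epsilon$ around them cover the sphere of $\mathbb R^{n-1}$. By Lemma 1(a) in that dimension, each has measure at most $\epsilon^{(n-2)/2}$. Thus $\log J\ge nL/6$, while (14) gives $\chi\le Ce^{-L/2}$. The claim again follows from (12).

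For $n=2$, use (S2) with $P=I$ and $t=1/\cos(\pi\epsilon)\le3/2$. There are $\lfloor1/(2\epsilon)\rfloor$ disjoint cones $C(I,u,t)$ of measure $2\epsilon$, and the argument for (12) applies with $\chi=0$.

Together with (11), these estimates give $s\ge cH$. ∎

*Remark 4:* The dependence on $M$ is exactly linear, although about $M\log M$ samples are needed to see every mode. We do not determine $N^*$ for $\epsilon>\exp(-n^{2/3})$. In that range, (6) gives $\Gamma_P(\epsilon)\ge n^{1/6}/2$ for every $P$.

## IV. SOS Lyapunov functions

Let $V$ be a positive definite form of degree $k=2d$, and let $\kappa(V)=\max_{\mathbb S}V/\min_{\mathbb S}V$. The triple $(\gamma,V,K)$ is *feasible* if

$$
V((A_\sigma+BK)x)\le\gamma^kV(x)\qquad\forall(x,\sigma)\in\omega_N .
$$

In [1], $V(x)=(x^{[d]})^\top Px^{[d]}$, where the vector of monomials $x^{[d]}$ is scaled so that $\|x^{[d]}\|=\|x\|^d$. Hence $\kappa(V)\le\kappa(P)$.

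### A. Two extremal inequalities

We identify a binary form with its restriction to the circle, $s\mapsto f(\cos s,\sin s)$. The functions

$$
f_*(s)=1+(\kappa-1)\sin^2(ds),\qquad E_0(s)=\frac{\sin(ks)\cos s}{k\sin s},\qquad E_1(s)=\frac{\sin(ks)}k
$$

are binary forms of degree $k$.

*Lemma 6:* If $f$ is a binary form of degree $k$ with $1\le f\le\kappa$, then for $0<\tau<\pi/k$,

$$
f(\tau)-(f(0)-1)E_0(\tau)-f'(0)E_1(\tau)\le f_*(\tau).
$$

*Proof:* For $j=1,\dots,k-1$, let $s_j=j\pi/k$ and

$$
\ell_j(s)=\frac{(-1)^j\sin(ks)\,\sin s}{k\sin s_j\,\sin(s-s_j)} .
$$

This is a form of degree $k$ with a double zero at $0$. It equals $1$ at $s_j$ and vanishes at the other nodes. A nonzero form of degree $k$ has at most $k$ zeros modulo $\pi$, counted with multiplicity. Therefore

$$
f-f(0)E_0-f'(0)E_1=\sum_{j=1}^{k-1}f(s_j)\ell_j .
$$

The number $\ell_j(\tau)$ is positive for odd $j$ and negative for even $j$. Also, $f_*(s_j)=\kappa$ for odd $j$ and $f_*(s_j)=1$ for even $j$. So the right side at $\tau$ is largest for $f=f_*$, where it equals $f_*(\tau)-E_0(\tau)$. ∎

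The next lemma is the key step. Its proof maximizes a weighted difference of two forms, with a weight that depends on the distance to the sample.

*Lemma 7:* Suppose that $1\le V\le\kappa$ on $\mathbb S$, and let $G(x)=(v^\top x)^k$. If $G\le V$ on an $\epsilon$-covering $X$, then $G\le\Lambda_d(\kappa,\theta)^k\,V$ everywhere.

*Proof:* Put $T=\Lambda_d(\kappa,\theta)^k\ge1$. We may assume that $X=-X$. If $\theta\ge\pi/k$, a point of $X$ within angle $\theta$ of $v$ gives $\|v\|^k\cos^k\theta\le\kappa$. Then $G\le T\le TV$ on $\mathbb S$. Assume now that $\theta<\pi/k$.

*Step 1.* For $0\le\tau\le\theta$, define

$$
w(\tau)=\frac{E_0(\tau)}{\cos^k\tau}=\prod_{j=1}^{d-1}\Big(1-\frac{\tan^2\tau}{\tan^2(j\pi/k)}\Big).
$$

The product is obtained by factoring $\sin(k\tau)/\cos^k\tau$ as a polynomial in $\tan\tau$. It shows that $w$ is nonincreasing and $0<w\le1$.

Let $r(x)\le\theta$ be the geodesic distance from $x$ to $X$. Let $c\in\mathbb S$ maximize the continuous function

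$$
\Psi(x)=G(x)-w(r(x))\,(V(x)-1).
$$

It suffices to prove that $\Psi(c)\le T$, because then $G\le T+(V-1)\le TV$ on $\mathbb S$. Put $\tau=r(c)$. If $\tau=0$, then $\Psi(c)=G(c)-V(c)+1\le1$. So assume $\tau>0$.

*Step 2.* Write the points of $X$ nearest to $c$ as $c\cos\tau+\xi_i\sin\tau$, with unit vectors $\xi_i\perp c$. Let $z$ be the tangential gradient of $G-w(\tau)V$ at $c$. We claim that $z^\top\xi_i\ge0$ for some $i$.

Otherwise $z\ne0$, and a short move from $c$ in the direction $z$ increases the distance to every nearest point. As $X$ is finite, it increases $r$, and so does not increase $w(r)$. It also strictly increases $G-w(\tau)(V-1)$. Since $V\ge1$, it strictly increases $\Psi$, a contradiction.

*Step 3.* Take $\xi=\xi_i$ as in the claim. Let $f(s)$ and $g(s)$ be the values of $V$ and $G$ at $c\cos s+\xi\sin s$. Then $g'(0)\ge w(\tau)f'(0)$, and $f(\tau)\ge g(\tau)$. The convex function $G$ lies above its tangent plane at $c\cos\tau$. Hence

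$$
f(\tau)\ge g(0)\cos^k\tau+g'(0)\cos^{k-1}\tau\sin\tau\ge g(0)\cos^k\tau+f'(0)E_1(\tau).
$$

Together with Lemma 6, this gives

$$
\Psi(c)\cos^k\tau=g(0)\cos^k\tau-(f(0)-1)E_0(\tau)\le f_*(\tau).
$$

Finally, $f_*(\tau)/\cos^k\tau\le f_*(\theta)/\cos^k\theta=T$. ∎

### B. Optimal stability guarantee

***Theorem 4:*** If $\omega_N$ is an $\epsilon$-covering, every feasible triple $(\gamma,V,K)$ satisfies

$$
\rho(\mathcal A_K)\le\gamma\,\Lambda_d(\kappa(V),\theta). \tag{15}
$$

For every $n$, $M$, $B$, $d$, $\epsilon$ and every value $\kappa\ge1$ of $\kappa(V)$, no smaller factor is valid. This remains true if $V$ is required to be SOS with a Gram matrix $P\succeq I$.

*Proof:* *Step 1: the bound.* Normalize so that $\min_{\mathbb S}V=1$, and write $\Lambda=\Lambda_d(\kappa(V),\theta)$. Let $|\cdot|_V$ be the norm with unit ball $\Omega=\mathrm{conv}\{V\le1\}$, so that $|x|_V^k\le V(x)$.

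Fix $A=A_\sigma+BK$ and a vector $y$ in the dual unit ball, and put $v=A^\top y/\gamma$. For $x\in\omega^\sigma$,

$$
(v^\top x)^k\le\gamma^{-k}|Ax|_V^k\le\gamma^{-k}V(Ax)\le V(x).
$$

By Lemma 7, $|v^\top x|\le\Lambda$ on $\{V\le1\}$, and hence on $\Omega$. As $y$ is arbitrary, the induced norm of $A$ is at most $\gamma\Lambda$. This proves (15).

*Step 2: a binary form.* Fix $0<\theta'<\theta$. We construct a binary form $p$ of degree $d$ with $|p|\le p(0)=1$ and with a real zero. We also construct a set $\Theta$ as in Lemma 3 such that

$$
|\cos s|\le\cos\theta',\qquad p(s)^2\le\cos^2\min\{d\theta',\pi/2\}\qquad\forall s\in\Theta. \tag{16}
$$

If $d\theta'\le\pi/2$, take $p(s)=\cos(ds)$, and let $\Theta$ consist of the points at distance at least $\theta'$ from $(\pi/d)\mathbb Z$.

If $d\theta'>\pi/2$, then $d\ge2$ and $\Delta:=(\pi-2\theta')/(d-1)<2\theta'$. Put $a_j=\theta'+j\Delta$ for $0\le j<d$, and take

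$$
\Theta=\{a_j\}+\pi\mathbb Z,\qquad p(s)=\prod_j\frac{\sin(a_j-s)}{\sin a_j}.
$$

Only $|p|\le1$ needs proof. The function $|p|$ is even and $\pi$-periodic. It is log-concave on $(-\theta',\theta')$, so it is at most $p(0)=1$ on $[-\theta',\theta']$. For $\theta'<s\le\pi/2$, telescoping gives

$$
|p(s-\Delta)|\,\sin(s-\theta')=|p(s)|\,|\sin(s+\theta'-\Delta)|.
$$

Moreover,

$$
\sin^2(s+\theta'-\Delta)-\sin^2(s-\theta')=\sin(2s-\Delta)\sin(2\theta'-\Delta)\ge0 .
$$

Thus $|p(s)|\le|p(s-\Delta)|$, and repeated shifts bring $s$ into $[-\theta',\theta']$.

*Step 3: optimality.* Let $V(x)=\kappa\|x\|^k-(\kappa-1)p(x_1,x_n)^2$. Its minimum on $\mathbb S$ is $V(e_1)=1$, and its maximum is $\kappa$. With $\varrho^2=x_1^2+x_n^2$,

$$
V-\|x\|^k=(\kappa-1)\big[(\|x\|^k-\varrho^k)+(\varrho^k-p^2)\big].
$$

The first term in brackets is a nonnegative combination of squared monomials. The second is a nonnegative binary form, and hence SOS. So $V$ has a Gram matrix $P\succeq I$.

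Put $t=\Lambda_d(\kappa,\theta')$. By (16), $x_1^k\le t^{-k}V(x)$ on $Z(\Theta)$. Take (S1) with $u=e_1$, and sample every mode on the covering of Lemma 3. Since $V(A_\sigma x)=c_\sigma^kx_1^k$, the triple $(1/t,V,0)$ is feasible, whereas the JSR is $1$. Now let $\theta'\to\theta$. ∎

A standard averaging argument turns this into a probabilistic statement.

*Corollary 1:* Let $\omega_N$ be random and $0<\alpha<\theta$. With probability at least

$$
1-\frac{M}{\delta(\alpha)}\Big(1-\frac{\delta(\theta-\alpha)}M\Big)^N,
$$

inequality (15) holds for all degrees and all feasible triples.

*Proof:* If $\omega^\sigma$ misses $\mathrm{Cap}(x,\theta)$, it misses $\mathrm{Cap}(z,\theta-\alpha)$ for every $z\in\mathrm{Cap}(x,\alpha)$. The centers $z$ of all missed caps of angle $\theta-\alpha$ form a set of expected measure $(1-\delta(\theta-\alpha)/M)^N$. Apply Markov's inequality, sum over $\sigma$, and use Theorem 4. ∎

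*Remark 5:* For fixed $d$ and $\kappa$,

$$
\Lambda_d(\kappa,\theta)=1+\tfrac12\big(1+d(\kappa-1)\big)\theta^2+O(\theta^4),
$$

while the error in [1, Thm. 2] is of order $\theta$. With the other parameters fixed, the number of random samples needed for a factor $1+\eta$ drops from order $\eta^{-(n-1)}\log(1/\eta)$ to order $\eta^{-(n-1)/2}\log(1/\eta)$. No estimate of $\max_\sigma\|A_\sigma+BK\|$ is needed.

## V. Certificates that use all the data

The bounds above use the data only through $\gamma$ and the Lyapunov function. Identification methods [7], [16] use more, and the preceding lower bounds do not apply to them. Under the covering hypothesis, their advantage depends on the number of modes.

*Proposition 2:* Consider systems with at most $M$ modes, sampled on $\epsilon$-coverings.

- (i) If $\theta<\pi/(2M)$, the set of observed pairs determines $\mathcal A$.
- (ii) Let $M\ge3$ and $\theta>\pi/(2(M-1))$. For every $P\succ0$ and $t_0<\Lambda_1(\kappa(P),\theta)$, there are $\gamma>0$ and two systems with the same set of observed pairs, such that all modes of the first have $P$-norm at most $\gamma$ and the second has JSR greater than $t_0\gamma$.

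*Proof:* (i) Suppose that $\mathcal A$ and $\mathcal A'$ give the same pairs and that $A_\sigma\notin\mathcal A'$. Then $\omega^\sigma$ lies in the union of the proper subspaces $\ker(A_\sigma-A')$, $A'\in\mathcal A'$. Hence $\mathbb S$ is covered by at most $M$ zones of width $2\theta$, that is, $\theta$-neighborhoods of great spheres. By the theorem of Jiang and Polyanskii [15], zones that cover the sphere have total width at least $\pi$. This contradicts $2M\theta<\pi$.

(ii) Diagonalize $P$. Choose $\theta'\in(\pi/(2(M-1)),\theta)$ with $t:=\Lambda_1(\kappa(P),\theta')>t_0$, and put $\gamma=1/t$. Let $\Theta$ consist of $M-1$ equally spaced angles from $\theta'$ to $\pi-\theta'$, modulo $\pi$. Its gaps are at most $2\theta'$, so $Z(\Theta)$ contains an $\epsilon$-covering $X$.

The set $Z(\Theta)$ is the intersection of $\mathbb S$ with a union of $M-1$ hyperplanes $H_j$. As in Theorem 1, the matrix $A=e_1e_1^\top$ satisfies $\|Ax\|_P\le\gamma\|x\|_P$ on each $H_j$. Let $\Pi_j$ be the $P$-orthogonal projection onto $H_j$. Then $\|A\Pi_j\|_P\le\gamma$, and $A\Pi_j$ agrees with $A$ on $H_j$. The systems $\{A\Pi_j\}_j$ and $\{A\Pi_j\}_j\cup\{A\}$ therefore give the same pairs when every mode is sampled on $X$. The second has JSR $1=t\gamma$. ∎

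In the range of (ii), no method based only on the covering hypothesis and the observed pairs can improve (9) in general, even when the true system satisfies the Lyapunov inequality everywhere.

## VI. Numerical examples

We evaluate the closed-form factors for $n=2$ and $P=\mathrm{diag}(1,100)$. Here $\epsilon=2\theta/\pi$, and (8) and (9) coincide. Bound (2) has the same hypothesis as (9), and bound (3) has the same hypothesis as (8).

| $\theta$ | Bound (2), from [1] | Bound (3), from [3], [7] | Optimal factor |
|---|---|---|---|
| 0.10 | 2.00 | 1.85 | 1.42 |
| 0.14 | 13.0 | 5.88 | 1.73 |
| 0.16 | 13.1 | no bound | 1.90 |

For an SOS example, take $d=2$, $\kappa(P)=10$ and $\theta=0.01$. The factor of [1, Thm. 2] exceeds $1.031$ even if its term involving the matrix norms is dropped. The factor in (15) is less than $1.001$.

## VII. Conclusions

We have found the optimal inflation factor for sampled Lyapunov inequalities of every even degree under a covering hypothesis. For quadratic functions and random samples, we have obtained an asymptotically optimal certificate and determined its sample complexity for $\epsilon\le\exp(-n^{2/3})$. The sample complexity for larger $\epsilon$, and the counterparts of Theorems 2 and 3 in higher degree, remain open.

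## References

[1] Z. Wang, G. O. Berger and R. M. Jungers, "Data-driven control of switched linear systems with probabilistic stability guarantees," arXiv:2103.10823.

[2] R. M. Jungers, *The Joint Spectral Radius: Theory and Applications*. Springer, 2009.

[3] J. Kenanian, A. Balkan, R. M. Jungers and P. Tabuada, "Data driven stability analysis of black-box switched linear systems," *Automatica*, 2019.

[4] G. O. Berger, R. M. Jungers and Z. Wang, "Chance-constrained quasi-convex optimization with application to data-driven switched systems control," arXiv:2101.01415.

[5] A. Rubbens, Z. Wang and R. M. Jungers, "Data-driven stability analysis of switched linear systems with Sum of Squares guarantees," arXiv:2105.00112.

[6] A. Vuille, G. O. Berger and R. M. Jungers, "A stochastic-optimization-based adaptive-sampling scheme for data-driven stability analysis of switched linear systems," arXiv:2508.21617.

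[7] A. Vuille, G. O. Berger and R. M. Jungers, "Direct vs. indirect data-driven control: case-study of switched systems stability," arXiv:2608.20207.

[8] J. W. Craig, "A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations," *Proc. IEEE MILCOM*, 1991.

[9] S. Janson, "Random coverings in several dimensions," *Acta Math.*, 1986.

[10] A. Reznikov and E. B. Saff, "The covering radius of randomly distributed points on a manifold," arXiv:1504.03029.

[11] P. K. Agarwal, S. Har-Peled and K. R. Varadarajan, "Approximating extent measures of points," *J. ACM*, 2004.

[12] A. Pajor, "Metric entropy of the Grassmann manifold," in *Convex Geometric Analysis*, MSRI Publ. 34, 1998.

[13] M. Riesz, "Eine trigonometrische Interpolationsformel und einige Ungleichungen für Polynome," *Jahresber. Deutsch. Math.-Verein.*, 1914.

[14] P. Leopardi, A. Sommariva and M. Vianello, "Optimal polynomial meshes and Caratheodory-Tchakaloff submeshes on the sphere," arXiv:1612.04952.

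[15] Z. Jiang and A. Polyanskii, "Proof of László Fejes Tóth's zone conjecture," *Geom. Funct. Anal.*, 2017.

[16] R. Vidal, S. Soatto, Y. Ma and S. Sastry, "An algebraic geometric approach to the identification of a class of linear hybrid systems," *Proc. IEEE CDC*, 2003.
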